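\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
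\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\MTM}{\mathrm{MTM}}
\newcommand{\Dol}{\Xi_{\mathrm{Dol}}}
\newcommand{\Dd}{\mathsf{D}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}

\title[Vanishings with positivity on the zero locus]{Kodaira-type Vanishings with positivity only on the zero locus of the Higgs field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Kodaira--Saito vanishing holds for a mixed twistor $\sD$-module as soon as the line bundle is ample on the support of the Dolbeault complex, that is, on the zero locus of the Higgs field. No positivity is needed elsewhere, the module may be wild, and the variety may be quasi-projective if this locus is compact. We also prove a Kawamata--Viehweg type vanishing for arbitrary $\R$-divisors, which allows degenerate curvature and requires no $V$-compatibility, and a relative vanishing which is local on the cotangent bundle of the base.
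\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth quasi-projective complex variety, and put $\sA_X=\operatorname{Sym}\mathcal T_X$. We write $\MTM(X)$ for Mochizuki's category of algebraic mixed twistor $\sD$-modules \cite{Moc15}, wild ones included. We use the same letter $\cM$ for an object and for its underlying right $\sR_X$-module. The specialization $\Dol\cM=\cM/\lambda\cM$ is a coherent $\sA_X$-module, which we also regard as a coherent sheaf on $T^*X$. Its Dolbeault complex is
\[
\DR_X\Dol\cM=\Dol\cM\otimes^L_{\sA_X}\cO_X .
\]
The following theorem is due to Saito for mixed Hodge modules \cite[\S 2.g]{Sa90}, and to Wei in the twistor setting \cite[Theorem 1.3]{Wei}.

\begin{thm}\label{T:known}
Let $X$ be projective, $\cM\in\MTM(X)$ regular, and $\cL$ an ample line bundle. Then $\HH^i(\DR_X\Dol\cM\otimes\cL)=0$ for $i>0$, and $\HH^i(\DR_X\Dol\cM\otimes\cL^{-1})=0$ for $i<0$.
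\end{thm}

Let $\Sigma(\cM)\subset T^*X$ be the support of $\Dol\cM$. By Nakayama's lemma, the support of the Dolbeault complex is its intersection with the zero section,
\[
Z(\cM):=\Sigma(\cM)\cap X .
\]
We give this set the reduced structure and call it the \emph{zero locus} of $\cM$. For a Hodge module $\Sigma(\cM)$ is conic, so $Z(\cM)$ is the whole support of $\cM$. For a twistor module it can be much smaller. For instance, a closed one-form $\theta$ defines a twistor module of rank one, whose zero locus is $\{\theta=0\}$. Our main result says that $Z(\cM)$ is the only place where positivity, and even compactness, is needed.

By a \emph{compact part} of a closed algebraic set we mean a compact union of its connected components. If $Z$ is a compact part of the support of a complex, then the hypercohomology $\HH^i_Z$ with support in $Z$ is a direct summand of $\HH^i$.

\begin{thm}\label{T:main}
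Let $X$ be a smooth quasi-projective variety, $\cM\in\MTM(X)$, and $Z$ a compact part of $Z(\cM)$. Let $\cL$ be a line bundle on $X$ whose restriction to $Z$ is ample. Then
\begin{align*}
\HH^i_Z(\DR_X\Dol\cM\otimes\cL)&=0\quad\text{for } i>0,\\
\HH^i_Z(\DR_X\Dol\cM\otimes\cL^{-1})&=0\quad\text{for } i<0.
\end{align*}
In particular, Theorem \ref{T:known} holds for every $\cM\in\MTM(X)$ and every $\cL$ which is ample on $Z(\cM)$.
\end{thm}

The bundle $\cL$ need not be nef or big on the support of $\cM$, and its powers need not have any section there.

We turn to the Kawamata--Viehweg form. An \emph{$\R$-line bundle} is a finite formal sum $A=\sum c_j\cL_j$ of line bundles with real coefficients. Smooth metrics on $A$ and their curvature forms are defined by linearity.

\begin{definition}
Let $Z\subset X$ be a compact algebraic subset. We say that $A$ has \emph{nullity at most $k$ on $Z$} if it has a smooth metric whose curvature restricts, on each Zariski tangent space $T_zZ$, to a semipositive form with kernel of dimension at most $k$.
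\end{definition}

If $A$ is ample on $Z$, this holds with $k=0$ (Lemma \ref{L:metric}).

Let $B$ and $C$ be reduced divisors without common component, with arbitrary singularities. Let $\Delta=\bb B+\bc C=\sum d_jD_j$ be an $\R$-divisor supported on $D=B+C$. Locally, choose equations $f_j$ of the $D_j$, and tensor $\cM|_{X\setminus D}$ with the flat Hermitian line bundle $(\cO,\prod|f_j|^{-2d_j})$. Prolong the result by $!$ along $B$, and then by $*$ along $C$. The specializations at $\lambda=0$ glue to a coherent $\sA_X$-module (see \S3), which we denote by
\[
\cF_\Delta=\Dol\cM_\Delta[!B][*C].
\]

\begin{thm}\label{T:KV}
Let $X$ be smooth and quasi-projective, $\cM\in\MTM(X)$, and $B,C,\Delta$ as above. Let $Z$ be a compact part of the support of $\DR_X\cF_\Delta$, and let $L$ be an integral divisor.
\begin{enumerate}
\item If $L-\Delta$ has nullity at most $k$ on $Z$, then
\[
\HH^i_Z(\DR_X\cF_\Delta\otimes\cO_X(L))=0\quad\text{for } i>k.
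\]
\item If $\Delta-L$ has nullity at most $k$ on $Z$, the same groups vanish for $i<-k$.
\item If $D$ has normal crossings and $\cM(*D)$ is $V^{(0)}$-compatible in the sense of \cite[\S3]{Wei}, then, with the notation used there,
\[
\DR_X\cF_\Delta\simeq\DR_{(X,D)}\bigl(\Dol\bV^{(0)B}_{<-\bb}\bV^{(0)C}_{-\bc}\cM(*D)\bigr).
\]
\end{enumerate}
\end{thm}

Theorem \ref{T:main} is the case $D=0$, $k=0$. Wei's Kawamata--Viehweg type vanishing \cite[Theorem 1.4]{Wei}, after his reduction to an ample class, is the case where $X$ is projective, $\cM$ is regular and $V^{(0)}$-compatible, and $L-\Delta$ is ample on all of $X$. For its second half, exchange $B$ and $C$ and change the signs of $\Delta$ and $L$.

\begin{remark}
Without compatibility, $\cF_\Delta$ cannot be replaced by the lattice in (3). Let $D$ be a pair of lines in $\PP^2$, and let $\cM$ be the constant module of a third line $Y$ through their common point. The Kashiwara--Malgrange filtration of $\cM(*D)$ along either line is constant, because the equation of the other line has been inverted. The right side of (3) is then the Dolbeault complex of $Y\setminus D\simeq\A^1$. It has nonzero $\HH^{-1}$ after any twist.
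\end{remark}

Let us compare with earlier work. For Higgs bundles, the zero locus appears under the name of degeneracy locus in Arapura's work on generic vanishing \cite{Ara97}. Kodaira-type vanishings for Higgs bundles and tame harmonic bundles were proved in \cite{Ara19}, \cite{AHL}, \cite{DH}, \cite{Zhao}, and Deng--Hao \cite{DH} obtain the range $i>k$ for semipositive curvature. Sabbah \cite{Sab24} treats the irregular Hodge filtration, and Wei already expects his proof to extend to wild modules. Davis--Vilonen \cite{DV} and Schnell--Yang \cite{SY} prove vanishing for twisted Hodge modules. We take from them the idea of absorbing an $\R$-divisor into a twist. Davis--Yang \cite{DY} describe localizations of mixed Hodge modules by a multivariate $V$-filtration. The vanishing theorems in \cite{Ara19}, \cite{AHL}, \cite{DH}, \cite{Zhao}, \cite{Sab24}, \cite{DV}, \cite{SY} all require positivity on the whole support of the module. So does Zhang's recent Akizuki--Nakano vanishing for nef bundles \cite{Zha}, which goes in a different direction and is not contained in ours. We do not treat non-algebraic K\"ahler manifolds, as \cite{DH} does.

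Since $\cL$ may have no sections, the cyclic covering argument of Saito and Wei is not available. Our proof has two steps. In \S3 we convolve $\cM$ with Airy kernels. This moves $\Dol\cM$ by an automorphism of the cotangent bundle fixing the zero section, so the Dolbeault complex does not change. We can arrange in this way that $\Sigma(\cM)$ is quasi-finite over the base along the zero section. This is a global analogue of the generic position theorem of Kashiwara--Kawai \cite{KK81}; for such automorphisms and supports of $\sD$-modules on affine space, compare \cite{Kon09}. In \S4 we replace the Higgs field $\theta$ by $t\theta$ with $t\gg0$, in the spirit of Witten's deformation \cite{Wit82}. Quasi-finiteness makes the singularities of the harmonic metric removable near the zero section, and the maximum principle carries the estimates of Simpson \cite{Sim92} and Mochizuki \cite{Moc16} across them. This gives a cut-off operator which commutes with the differential and has norm close to $1$. In \S5 we combine it with a Bochner estimate near $Z$, and solve the Dolbeault equation by iteration. The relative vanishing and some applications are stated in \S2.

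\section{Relative vanishing and applications}

For a morphism $f:X\to S$ and an $\sA_X$-module $\cF$, put
\[
f_\dagger\cF=Rf_*(\cF\otimes^L_{\sA_X}f^*\sA_S).
\]
If $\cF$ is coherent and $f$ is proper on its support, the $\cH^if_\dagger\cF$ are coherent sheaves on $T^*S$. Their vanishing at one covector needs positivity only on a part of one fiber.

\begin{thm}\label{T:relative}
In the setting of Theorem \ref{T:KV}, put $\cF=\cF_\Delta\otimes\cO_X(L)$, and let $\Sigma\subset T^*X$ be its support. Let $f:X\to S$ be a morphism to a smooth quasi-projective variety, proper on the support of $\cM$. For $\eta\in T^*_sS$, set
\[
Z_\eta=\{x\in f^{-1}(s)\mid df_x^*\eta\in\Sigma\}.
\]
If $L-\Delta$ (resp.\ $\Delta-L$) has nullity at most $k$ on $Z_\eta$, then $\cH^if_\dagger\cF$ vanishes near $\eta$ for $i>k$ (resp.\ $i<-k$).
\end{thm}

The relative theorems of \cite[\S2]{Wei} assume relative ampleness. The hypothesis above is weaker even for Hodge modules: for the constant module and $\eta\neq0$, the set $Z_\eta$ consists of critical points of $f$. The proof is in \S5.

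The next corollary extends the full statement of \cite[Theorem 1.3]{Wei}.

\begin{coro}
Let $\cM\in\MTM(X)$, let $E$ be a reduced divisor, and let $Z$ be a compact part of $Z(\cM[*E])$, resp.\ of $Z(\cM[!E])$. Assume that $\cL$ is nef on $Z$ and that $\cL(dE)$ is ample on $Z$ for some $d\geq0$. Then, respectively,
\begin{align*}
\HH^i_Z(\DR_X\Dol\cM[*E]\otimes\cL)&=0\quad\text{for } i>0,\\
\HH^i_Z(\DR_X\Dol\cM[!E]\otimes\cL^{-1})&=0\quad\text{for } i<0.
\end{align*}
\end{coro}

\begin{proof}
Embed $X$ in the total space of $\cO_X(E)$ by the canonical section. Replace $\cM$ by its direct image, $E$ by the zero section, and $\cL$ by its pullback. This does not change the complexes, so we may assume that $E$ is smooth. For $0<\epsilon\ll1$, the Kashiwara--Malgrange filtration along $E$ satisfies $V_\epsilon=V_0$ and $V_{<-\epsilon}=V_{<0}$. Hence
\[
\Dol\cM_{-\epsilon E}[*E]=\Dol\cM[*E],\qquad \Dol\cM_{\epsilon E}[!E]=\Dol\cM[!E].
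\]
Since $\cL+\epsilon E$ is ample on $Z$, Theorem \ref{T:KV} applies.
\end{proof}

Here are two cases whose statements do not involve $\sD$-modules.

\begin{coro}
Let $n=\dim X$, and let $(\cE,\theta)$ be one of the following:
\begin{enumerate}
\item a semistable Higgs bundle with vanishing rational Chern classes, with $X$ projective;
\item $\cO_X$ with a closed algebraic one-form whose zero set is compact.
\end{enumerate}
Let $Z$ be the set of points $x$ where $\theta_x:\cE_x\to\cE_x\otimes T_x^*X$ is not injective, and let $\cL$ be a line bundle on $X$ which is ample on $Z$. Then $\HH^i(X,(\Omega_X^\bullet\otimes\cE,\theta)\otimes\cL)=0$ for $i>n$, and $\HH^i(X,(\Omega_X^\bullet\otimes\cE,\theta)\otimes\cL^{-1})=0$ for $i<n$.
\end{coro}

\begin{proof}
In (1), $\cE$ is an iterated extension of Higgs bundles with pluriharmonic metrics \cite[Theorems 1 and 2]{Sim92}, and their zero loci lie in $Z$. In (2), the constant metric makes $(\cO_X,\theta)$ a wild harmonic bundle. Apply Theorem \ref{T:main}.
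\end{proof}

\begin{remark}
Positivity on the zero locus cannot be dropped. Let $Y\subset X$ be a projective curve with $\cL\cdot Y\leq0$, and let $\widetilde Y$ be its normalization. There is a unitary flat line bundle $\cU$ with $H^1(\widetilde Y,K_{\widetilde Y}\otimes\cL\otimes\cU)\neq0$. The direct image of $\cU$ has zero locus $Y$ and violates the first vanishing of Theorem \ref{T:main}. The range in Theorem \ref{T:KV} is also sharp, as one sees from the constant module on $\PP^k$ with $L=\Delta=0$.
\end{remark}

\section{Twisted modules and general position}

We first list what we use from the theory of twistor $\sD$-modules. For (M1)--(M4), see \cite[Chapters 3, 7, 11, 13, 14]{Moc15} and \cite[\S3.3]{Sab05}. For (M5), see \cite[Chapters 7, 11, 12, 19]{Moc11}.

\begin{enumerate}[label=(M\arabic*)]
\item The category $\MTM(X)$ is abelian and $\Dol$ is exact. Every object has a finite weight filtration, whose graded pieces are polarizable, pure, and decompose by strict support. Open restriction, external product, and tensor product with a wild harmonic line bundle on $X$ preserve $\MTM$ and commute with $\Dol$.

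\item If $f:X\to S$ is projective, then $\cH^if_\dagger\cM\in\MTM(S)$. By strictness, $\Dol\cH^if_\dagger\cM=\cH^if_\dagger\Dol\cM$.

\item The dual of $\cM$ is a strict module, concentrated in one degree. Hence $\Dol\cM$ is zero or Cohen--Macaulay of pure dimension $\dim X$. By Gabber's involutivity theorem \cite{Gab81}, $\Sigma(\cM)$ is Lagrangian.

\item Restriction to the complement of a hypersurface $H$ has exact left and right adjoints $[!H]$ and $[*H]$. They commute with open restriction and with direct image by closed embeddings. Suppose that $H=\{x=0\}$ is smooth, and let $\sA_{(X,H)}$ be the symmetric algebra of the logarithmic tangent sheaf. The Kashiwara--Malgrange filtration at $\lambda=0$ induces exhaustive, discrete, right-continuous filtrations $V_a$ of $\Dol\cM$ and $\Dol\cM(*H)$ by $\sA_{(X,H)}$-submodules. The two agree for $a<0$. On $\Dol\cM$, the symbol of $\partial_x$ maps $\Gr^V_a$ bijectively to $\Gr^V_{a+1}$ for $a>-1$. On $\Dol\cM(*H)$ we have $xV_a=V_{a-1}$, and
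\[
\Dol\cM[*H]=V_0\otimes_{\sA_{(X,H)}}\sA_X,\qquad \Dol\cM[!H]=V_{<0}\otimes_{\sA_{(X,H)}}\sA_X .
\]

\item Let $\cM$ be pure with strict support $X$, and put $\cE=\Dol\cM\otimes K_X^{-1}$. On a dense open set $U$, and up to a Tate twist, $\cM$ comes from a wild harmonic bundle $(\cE|_U,\theta,h)$. Near a general point of a prime divisor $H=\{x=0\}$, let $\cP_a$ be the sheaf of holomorphic sections on the complement of $H$ of norm $O(|x|^{-a-\epsilon})$ for all $\epsilon>0$. The \emph{regular part} of $\cE(*H)$ is the summand on which $\theta(x\partial_x)$ has bounded eigenvalues. Then $\cP_a\subset V_{a-1}\cE(*H)$, with equality on the regular part. For the dual bundle, $\cP_0(\cE^\vee)=(\cP_{<1})^\vee$.
\end{enumerate}

We now introduce twists. Let $A=\sum c_j\cL_j$ be an $\R$-line bundle. Choose a finite affine cover $X_\alpha$ with frames $e_{j,\alpha}$ of the $\cL_j$, and put
\[
\ell_{\alpha\beta}=\sum_jc_j\log|e_{j,\beta}/e_{j,\alpha}|^2 .
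\]
A metric on $A$ is a family of smooth real functions $\varphi_\alpha$ with $\varphi_\alpha-\varphi_\beta=\ell_{\alpha\beta}$, and its curvature is $\Theta=\ddb\varphi_\alpha$. If $\ell$ is a real linear combination of functions $\log|g|^2$, with $g$ an algebraic unit, we write $\cU(\ell)$ for the harmonic bundle $\cO$ with zero Higgs field and metric $e^{\ell}$.

\begin{definition}
An \emph{$A$-twisted module} $\cM$ is a family $\cM_\alpha\in\MTM(X_\alpha)$, with isomorphisms $\cM_\alpha\simeq\cM_\beta\otimes\cU(\ell_{\alpha\beta})$ on the overlaps which satisfy the cocycle condition.
\end{definition}

Tensoring with $\cU(\ell)$ does not change the specialization at $\lambda=0$. Hence the $\Dol\cM_\alpha$ glue to a coherent sheaf $\Dol\cM$ on $T^*X$, and $\Sigma(\cM)$ and $Z(\cM)$ are defined as before.

The choices play no role. A change of frames tensors each $\cM_\alpha$ with some $\cU(\ell_\alpha)$. Refining the cover is harmless, because objects of $\MTM$ glue in the Zariski topology: take the kernel of the \v Cech map between the $*$-prolongations. The operations in (M1)--(M4) commute with $\otimes\,\cU(\ell)$, so they extend to twisted modules. For direct images, we require the twist to come from the target, and use the projection formula.

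There are two basic examples. First, for $\cM\in\MTM(X)$, the modules
\[
\Bigl(\cM|_{X_\alpha\setminus D}\otimes\cU\bigl(-\textstyle\sum d_j\log|f_{j,\alpha}|^2\bigr)\Bigr)[!B][*C]
\]
form a $(-\Delta)$-twisted module, for the frames $e_{j,\alpha}=1/f_{j,\alpha}$ of $\cO_X(D_j)$. This is the module $\cM_\Delta[!B][*C]$ of the introduction. Second, multiplication by $g$ identifies $\cU(\log|g|^2)$ with $\cU(0)$. So an $A$-twisted module $\cM$ and a line bundle $\cL$ give an $(A+\cL)$-twisted module with specialization $\Dol\cM\otimes\cL$. Thus parts (1) and (2) of Theorem \ref{T:KV} are special cases of the following theorem, which we prove in \S5.

\begin{thm}\label{T:twisted}
Let $\cM$ be an $A$-twisted module on a smooth quasi-projective variety $X$, and let $Z$ be a compact part of $Z(\cM)$. Fix a sign. If $\pm A$ has nullity at most $k$ on $Z$, then
\[
\HH^i_Z(\DR_X\Dol\cM)=0\quad\text{for } \pm i>k.
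\]
\end{thm}

The rest of this section proves the general position statement.

\begin{prop}\label{P:general position}
Let $P$ be a product of projective spaces, $p:T^*P\to P$ the projection, and $\cM$ an $A$-twisted module on $P$. There is an $A$-twisted module $\cM'$ with
\[
\DR_P\Dol\cM'\simeq\DR_P\Dol\cM,
\]
such that $p:\Sigma(\cM')\to P$ is quasi-finite at every point of $Z(\cM')=Z(\cM)$.
\end{prop}

We begin with direct images along an affine line. Let $u$ be the coordinate of $\A^1$, and $\zeta$ the symbol of $\partial_u$.

\begin{lemma}\label{L:line}
Let $A$ be an $\R$-line bundle on $Y$, and let $\cN$ be a module on $\A^1\times Y$ twisted by the pullback of $A$. Assume that $u$ acts on $\Dol\cN$ as a section of $\sA_Y[\zeta]$. Then the $\sA_Y$-module $\Dol\cN/\zeta\,\Dol\cN$ is the specialization of an $A$-twisted module on $Y$.
\end{lemma}

\begin{proof}
Let $H=\{\infty\}\times Y\subset\PP^1\times Y$, with equation $x=1/u$. Since $\partial_u=-x^2\partial_x$ is logarithmic along $H$, the assumption shows that $x^{-1}$ preserves $V_0$. Hence $V_0=\Dol\cN(*H)$, and (M4) gives $\Dol\cN[*H]=\Dol\cN(*H)$. The direct image of this module on $Y$ is the complex $\zeta:\Dol\cN\to\Dol\cN$, in degrees $-1$ and $0$. We conclude by (M2).
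\end{proof}

Put $n=\dim P$, and fix a standard affine chart $\A^n\subset P$. The action of $\CC^n$ by translations extends to $P$, and lifts to $T^*P$ and to every line bundle. Its moment map $\mu:T^*P\to(\CC^n)^\vee$ is invariant. For a polynomial $G$ on $(\CC^n)^\vee$ without terms of degree at most $1$, define
\[
\sigma_G:T^*P\to T^*P,\qquad \sigma_G(q)=\nabla G(\mu(q))\cdot q .
\]
We have $\sigma_{G+G'}=\sigma_G\sigma_{G'}$, so $\sigma_G$ is an automorphism. It is the identity on the zero section, and over the chart it is $(x,\xi)\mapsto(x+\nabla G(\xi),\xi)$.

\begin{lemma}\label{L:shear}
If $\cM$ is an $A$-twisted module on $P$, then $\sigma_{G*}\Dol\cM$ is the specialization of an $A$-twisted module.
\end{lemma}

\begin{proof}
Every $G$ is a sum of polynomials $\langle\xi,\nu\rangle^m/m$, with $\nu\in\CC^n$ and $m\geq2$. It suffices to treat one of them. Put $\mu_\nu=\langle\mu,\nu\rangle$ and $\cF=\Dol\cM$.

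On $\A^2$ with coordinates $(w,u)$, take the twistor module of rank one whose specialization is the structure sheaf of the graph of $d(uw-w^m/m)$. On this sheaf $w$ acts as the symbol of $\partial_u$, and the symbol of $\partial_w$ acts as $u-w^{m-1}$. Apply Lemma \ref{L:line} to the variable $w$. We get an Airy module $\cK\in\MTM(\A^1_u)$, whose specialization is the structure sheaf of the curve $u=w^{m-1}$. Here $w$ is now the fiber coordinate of $T^*\A^1_u$.

Let $\cN$ be the image of $\cK\boxtimes\cM$ under the automorphism $(u,x)\mapsto(u,(u\nu)\cdot x)$ of $\A^1\times P$. It is again twisted by the pullback of $A$, because the action lifts to line bundles. The induced automorphism of the cotangent bundle is
\[
(u,w;q)\longmapsto\bigl(u,\ \zeta=w-\mu_\nu(q);\ (u\nu)\cdot q\bigr).
\]
Hence $u=(\zeta+\mu_\nu)^{m-1}$ on $\Dol\cN$, and Lemma \ref{L:line} applies. The cokernel of $\zeta$ is $\cF[w]/(w-\mu_\nu)=\cF$, pushed forward by $q\mapsto(\mu_\nu(q)^{m-1}\nu)\cdot q$. This map is $\sigma_G$.
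\end{proof}

\begin{proof}[Proof of Proposition \ref{P:general position}]
The Dolbeault complex is the derived restriction to the zero section, so $\sigma_{G*}$ does not change it. Put $\Sigma=\Sigma(\cM)$, which has dimension at most $n$.

Let $\mathcal G$ be the vector space of polynomials $G$ as above of degree at most $2n+3$. We claim that for general $G\in\mathcal G$, the set $\sigma_G(\Sigma)$ has finite fibers over the chart $\A^n$. By Hermite interpolation, for distinct nonzero $\xi_0,\dots,\xi_n$, the linear map $G\mapsto(\nabla G(\xi_j))_j$ is onto $(\CC^n)^{n+1}$. Consider the tuples $(G,q_0,\dots,q_n)$, where the $q_j=(x_j,\xi_j)\in\Sigma$ lie over the chart, the $\xi_j$ are distinct and nonzero, and $x_j+\nabla G(\xi_j)$ does not depend on $j$. They form a set of dimension at most
\[
\dim\mathcal G+n(n+1)-n^2=\dim\mathcal G+n .
\]
Its fiber over a general $G$ thus has dimension at most $n$. An infinite fiber of $\sigma_G(\Sigma)$ over the chart would give a family of tuples of dimension at least $n+1$. This proves the claim.

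Cover $P$ by compact sets $Q_1,\dots,Q_r$, each contained in a standard chart. Suppose that $p|_\Sigma$ is quasi-finite at the points of $Z(\cM)\cap(Q_1\cup\dots\cup Q_{j-1})$, and use the chart containing $Q_j$. The quasi-finite locus of
\[
\mathcal G\times\Sigma\to\mathcal G\times P,\qquad (G,q)\mapsto(G,p\sigma_G(q)),
\]
is open. By compactness, the assumption therefore persists for $\sigma_G(\Sigma)$ when $G$ is close to $0$. If $G$ is also general, we gain quasi-finiteness over $Q_j$. Lemma \ref{L:shear} and induction on $j$ finish the proof.
\end{proof}

\section{Rescaled harmonic metrics}

In this section $P$ is smooth projective of dimension $n$, and $\cM$ is a pure $A$-twisted module with strict support $P$, given on charts $P_\alpha$. We work in the analytic topology. Put $\Sigma=\Sigma(\cM)$ and $\cE=\Dol\cM\otimes K_P^{-1}$. We regard $\cE$ both as a sheaf on $T^*P$ and as a sheaf on $P$ with a Higgs field $\theta$. Then $\DR_P\Dol\cM=(\Omega_P^\bullet\otimes\cE,\theta)[n]$.

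Apply (M5) on one chart $P_0$, to get $U$ and $h$. We shrink $U$ so that it is affine and lies in every chart. We may also assume that the harmonic bundle is good on a normal crossing compactification of $U$ which dominates $P$ \cite[Chapter 15]{Moc11}. By \cite[Theorem 1.1]{Moc21}, good wild harmonic bundles correspond to polystable good filtered Higgs bundles with vanishing characteristic numbers. The latter conditions are invariant under $\theta\mapsto t\theta$. So for each $t\geq1$, the Higgs bundle $(\cE|_U,t\theta)$ has a pluriharmonic metric $h_t$ which defines the same filtered bundle as $h$. Put
\[
h_t^\alpha=h_te^{\ell_{\alpha0}} .
\]
The module $\cM_\alpha$ corresponds to the metric $he^{\ell_{\alpha0}}$. Hence the sheaves $\cP_a$ of (M5) for $\cM_\alpha$ can be computed with any $h^\alpha_t$.

We need two standard facts. Let $z_1,\dots,z_n$ be local coordinates on $U$, and put $\theta_j=\theta(\partial_j)$. For a holomorphic section $s$ of a harmonic bundle with Higgs field $t\theta$ and Chern connection $\nabla$, Hitchin's equation gives
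\begin{equation}\label{E:Weitz}
\partial_j\dbar_j|s|^2=|\nabla_js|^2+t^2|\theta_j^\dagger s|^2-t^2|\theta_js|^2 .
\end{equation}
Next, if the eigenvalues of the Higgs field of a harmonic bundle on a disc are bounded by $m$, then its norm on a smaller disc is at most $c(1+m)$, where $c$ depends only on the rank and the radii. This is Simpson's estimate \cite[\S2]{Sim92}, \cite[\S2]{Moc16}. Applied to $t\theta$, it gives
\begin{equation}\label{E:Simpson}
|\theta|_{h_t}=O(1)\quad\text{on compact subsets of }U,\text{ uniformly in }t\geq1 .
\end{equation}

Let $\Sigma^\circ\subset\Sigma$ be the open set where $p$ is quasi-finite. Let $q\in\Sigma^\circ$ and $y=p(q)$. Since $\cO_{P,y}$ is Henselian, Zariski's main theorem gives a coordinate ball $\B\ni y$ and an idempotent endomorphism
\[
\pi_q\in\cO(\B)[\theta_1,\dots,\theta_n]
\]
of $\cE|_\B$ with the following properties. The module $\cE_q=\pi_q\cE|_\B$ is finite over $\cO_\B$. Its support $\Sigma_q$ is an open neighborhood of $q$ in $\Sigma$, and meets $T_y^*P$ only in $q$. By (M3), we may assume that $\cE_q$ is free, so $\Sigma_q\to\B$ is finite and surjective. As $\B$ shrinks, the $\Sigma_q$ form a basis of neighborhoods of $q$. We shrink $\B$ freely below. It may meet $P\setminus U$, and estimates on $\B$ are understood to hold on $\B\cap U$.

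\begin{lemma}\label{L:bounded}
Fix $t$, and let $\B\subset P_\alpha$. The metric $h_t^\alpha$ on $\cE_q$ is mutually bounded with a smooth metric over $\B$, and every $g\in\pi_q\cO(\B)[\theta]$ is bounded as an endomorphism of $\cE$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_r$ be a frame of $\cE_q$. Let $e_j^*:\cE\to\cO_\B$ be the dual frame, extended by zero on $(1-\pi_q)\cE$. It suffices to bound the $e_j$ and the $e_j^*$ from above. Indeed, this gives the first assertion, and $g=\sum g_{ij}\,e_i\otimes e_j^*$ with $g_{ij}$ holomorphic.

We first work at a general point of a component $H=\{x=0\}$ of $P\setminus U$. The stalk of $\cE_q$ is finitely generated over $\cO$, so it lies in some $V_b\cE$. Suppose that it does not lie in $V_{-1}\cE$, and take $b>-1$ minimal. Then $\cE_q$ has nonzero image in $\Gr^V_b$. By (M4), $\theta(\partial_x)\cE_q$ has nonzero image in $\Gr^V_{b+1}$. This is absurd, since $\theta(\partial_x)\cE_q\subset\cE_q\subset V_b\cE$. Hence $\cE_q\subset V_{-1}\cE$. The eigenvalues of $\theta$ on $\cE_q$ are bounded, so $\cE_q$ lies in the regular part, and (M5) gives $e_j\in\cP_0$. On the other hand, $\cP_{<1}\subset V_{<0}\cE(*H)$ lies in the image of $\cE$, so $e_j^*$ maps it into $\cO$. Hence $e_j^*\in\cP_0(\cE^\vee)$.

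Let $s$ be the section $(e_j)_j$ of $\cE^{\oplus r}$, or the section $(e^*_j)_j$ of its dual. In both cases, the $\cO_\B$-span of the components is stable under $\theta$, so $|\theta s|\leq c|s|$. By \eqref{E:Weitz}, the function $\log|s|^2+c'|z|^2$ is plurisubharmonic on $\B\cap U$ for large $c'$. Near a general point of $H$, it is at most $\epsilon\log(1/|x|)+O(1)$ for every $\epsilon>0$. By the maximum principle on transversal discs it is bounded above there, so it extends plurisubharmonically. The remaining set is analytic of codimension at least two, and plurisubharmonic functions extend across such sets. Thus $|s|$ is locally bounded on $\B$.
\end{proof}

We next make the bounds on endomorphisms uniform in $t$. Their norms do not depend on $\alpha$. Part (2) below is a weak form of Mochizuki's asymptotic orthogonality \cite[\S2]{Moc16}, but it holds up to the singular set.

\begin{lemma}\label{L:uniform}
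After shrinking $\B$, independently of $t$, the following hold.
\begin{enumerate}
\item For $g\in\pi_q\cO(\B)[\theta]$, we have $\sup_{t\geq1}\sup_\B|g|_{h_t}<\infty$.
\item We have $\sup_\B|\pi_q-\pi_q^\dagger|_{h_t}\to0$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Hilbert--Schmidt norms. Since $g$ commutes with $\theta$, formula \eqref{E:Weitz} for the endomorphism bundle gives
\begin{equation}\label{E:End}
\partial_j\dbar_j|g|^2\geq t^2\,|[\theta_j^\dagger,g]|^2
\end{equation}
in any coordinates. So $|g|^2$ is plurisubharmonic on $\B\cap U$, and it is bounded for each $t$ by Lemma \ref{L:bounded}. Choose coordinates $(z_1,z')$ centered at $y$, and small radii, such that the compact set $Q=\{|z_1|=r,\ |z'|\leq r'\}$ lies in $\B\cap U$. Each disc $\{|z_1|\leq r\}\times\{z'\}$ meets $P\setminus U$ in a finite set. By the maximum principle, the supremum of $|g|^2$ on $\{|z_1|\leq r,\ |z'|\leq r'\}$ equals its supremum on $Q$. Now \eqref{E:Simpson} gives (1).

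For (2), write $\pi=\pi_q=\left(\begin{smallmatrix}1&S\\0&0\end{smallmatrix}\right)$ with respect to $\cE_q\oplus\cE_q^\perp$, and put
\[
\psi_t=|\pi|^2-\operatorname{rank}\pi=|S|^2=\tfrac12|\pi-\pi^\dagger|^2 .
\]
The off-diagonal blocks of $[\pi^\dagger,\pi]$ are $S$ and $S^\dagger$, so $2\psi_t\leq|[\pi^\dagger,\pi]|^2$. The endomorphism $\pi^\dagger$ is a polynomial in the $\theta_j^\dagger$ with coefficients independent of $t$. By \eqref{E:Simpson}, we get $|[\pi^\dagger,\pi]|\leq c\sum_j|[\theta_j^\dagger,\pi]|$ on any compact subset of $\B\cap U$. On such a set, \eqref{E:End} yields
\[
t^2\psi_t\leq c'\sum_j\partial_j\dbar_j\psi_t .
\]
Integrating against test functions and using (1), we see that $\psi_t\to0$ in $L^1_{\rm loc}(\B\cap U)$. By the sub-mean value inequality, $\psi_t\to0$ uniformly on $Q$. The maximum principle above gives (2).
\end{proof}

We now set up a Dolbeault resolution on $\Sigma^\circ$. Call a function on $\Sigma^\circ$ \emph{admissible} if it is locally the pullback of a smooth function on $P$. A test function on $\B$, pulled back to $\Sigma_q$ and extended by zero, is admissible. Hence admissible partitions of unity exist. If $\cS$ is the sheaf of smooth forms, of locally $L^2$ forms, or of currents on $P$, put
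\[
\cS(\cE)=\bigl(p^{-1}\cS\otimes_{p^{-1}\cO_P}\cE\bigr)\big|_{\Sigma^\circ}.
\]
Near $q$, a section is simply a form or current on $\B$ with values in the vector bundle $\cE_q$. We grade by total degree, and put
\[
\Dd=\dbar+t\theta .
\]
By the Dolbeault--Grothendieck lemma, smooth forms and currents both give fine resolutions of the Koszul complex $(p^*\Omega^\bullet_P\otimes\cE,t\theta)$ on $\Sigma^\circ$.

Fix a Hermitian metric $\omega$ on $P$, and a metric $(\varphi_\alpha)$ on $A$ with curvature $\Theta$. The metric
\[
\hat h_t=h^\alpha_te^{-\varphi_\alpha}
\]
on $\cE|_U$ does not depend on $\alpha$. Let $\sH_t$ be the Hilbert space of $\cE$-valued forms on $U$ which are $L^2$ for $\omega$ and $\hat h_t$. We write $\|\cdot\|_W$ for the norm over $W\cap U$. Since $\Sigma$ is finite over $U$, an $\cE$-valued form on $U$ is the same as a section of $\cS(\cE)$ on $\Sigma\cap p^{-1}(U)$. By Lemma \ref{L:bounded}, the space $\sH_t$ maps continuously to the locally $L^2$ sections on $\Sigma^\circ$, and it contains the compactly supported ones.

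\begin{lemma}\label{L:removable}
Fix $t$.
\begin{enumerate}
\item If $v,w\in\sH_t$ satisfy $\Dd v=w$ on $U$, then $\Dd v=w$ as currents on $\Sigma^\circ$.
\item Let $u$ be a closed $L^2$ section with compact support in $\Sigma^\circ\cap p^{-1}(W')$, where $W'\subset P$ is open. There are smooth forms $u_m$ with compact support in $W'\cap U$, such that $u_m\to u$ and $\Dd u_m\to0$ in $\sH_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with forms with values in $\cE_q$, and by Lemma \ref{L:bounded} we may use a smooth metric on $\cE_q$. Let $s$ be a local equation of $P\setminus U$ with $|s|<1/e$. The function $\log\log(1/|s|)$ has locally $L^2$ gradient. Truncating it, we get smooth functions $0\leq\chi_\nu\leq1$ which vanish near $P\setminus U$, tend to $1$ on $U$, and satisfy $d\chi_\nu\to0$ in $L^2_{\rm loc}$.

For (1), we have $\Dd(\chi_\nu\pi_qv)=\chi_\nu\pi_qw+\dbar\chi_\nu\wedge\pi_qv$, and this tends to $\pi_qw$ in $L^1_{\rm loc}$. For (2), an admissible partition of unity writes $u$ as a finite sum of compactly supported $\cE_q$-valued forms $u'$, with $u'$ and $\Dd u'$ in $L^2$. By mollification, $u'$ is a limit of smooth compactly supported forms $u''$ in the graph norm. Since $u''$ is bounded, $\chi_\nu u''\to u''$ in the graph norm.
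\end{proof}

From now on, let $Z$ be a compact part of $Z(\cM)$ contained in $\Sigma^\circ$, and let $W'$ be an open neighborhood of $Z$ in $P$. Fix an open neighborhood $\Sigma'$ of $Z$ in $\Sigma^\circ\cap p^{-1}(W')$ which meets the zero section only in $Z$.

\begin{lemma}[Cut-off]\label{L:cutoff}
There are a neighborhood $\Sigma''\subset\Sigma'$ of $Z$, and operators $R_t$ of order zero and degree zero on $\cS(\cE)$, with the following properties. The operator $R_t$ commutes with $\Dd$, has compact support in $\Sigma'$, and is the identity on $\Sigma''$. Moreover, as $t\to\infty$,
\[
\|R_tw\|\leq(1+o(1))\,\|w\|_{W'}\quad\text{uniformly for }w\in\sH_t .
\]
\end{lemma}

\begin{proof}
Choose admissible functions $\rho$ and $\rho'$ with values in $[0,1]$, as follows. The function $\rho$ has compact support in $\Sigma'$ and equals $1$ near $Z$. The function $\rho'$ has compact support in $\Sigma'\setminus Z$ and equals $1$ near the support of $\dbar\rho$.

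For $q\in\Sigma'\setminus Z$, some $\theta_j$ is invertible on $\cE_q$, with inverse in $\pi_q\cO(\B)[\theta]$. Let $\iota_j$ be the contraction with $\partial_j$. The operator $\kappa_q=\theta_j^{-1}\iota_j$ on $\Sigma_q$ has graded commutators $[\theta\wedge,\kappa_q]=1$ and $[\dbar,\kappa_q]=0$. Write $\rho'=\sum\rho_q$ as a finite sum of admissible functions, with $\rho_q$ compactly supported in $\Sigma_q$. Put $\kappa=\sum\rho_q\kappa_q$. The operator
\[
N_t=1-t^{-1}[\Dd,\kappa]=1-\rho'-t^{-1}[\dbar,\kappa]
\]
commutes with $\Dd$, and equals $1$ near $Z$. Since $[\dbar,\kappa]=\sum\dbar\rho_q\wedge\kappa_q$ has bidegree $(-1,1)$, we have $N_t^{n+1}=0$ where $\rho'=1$. Hence
\[
R_t=\rho\,N_t^{n+1}
\]
satisfies $[\Dd,R_t]=\dbar\rho\wedge N_t^{n+1}=0$.

Expand $R_t=\phi+\sum_{a=1}^{n+1}t^{-a}R^{(a)}$, where $\phi=\rho(1-\rho')^{n+1}$. Each $R^{(a)}$ is independent of $t$. It is a finite sum of products of a smooth compactly supported endomorphism of forms on some $\B$ with an element of $\pi_q\cO(\B)[\theta]$. By Lemma \ref{L:uniform}(1), the pointwise norm of $R_t-\phi$ is $O(1/t)$.

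Near a point $y\in P$, the operator $\phi$ is a finite sum $\sum\phi_q\pi_q$ over distinct points $q$ above $y$, with smooth functions $0\leq\phi_q\leq1$. These $\pi_q$, together with $1-\sum\pi_q$, are idempotents whose pairwise products vanish. By Lemma \ref{L:uniform}, they are uniformly bounded, and self-adjoint up to $o(1)$. So for two distinct ones $\pi,\pi'$ we have $\langle\pi e,\pi'e\rangle=o(1)|e|^2$. Therefore
\[
|\phi e|^2\leq\sum|\pi_qe|^2+o(1)|e|^2\leq(1+o(1))|e|^2 .
\]
By compactness this is uniform on $P$. Since $R_t$ is supported over $W'$, the lemma follows.
\end{proof}

The last lemma shows that positivity near $Z$ lets us decrease the norm of a closed form near $Z$ by a fixed factor.

\begin{lemma}\label{L:contraction}
Let $W\Supset W'$ be open. Assume that on $W$ the metric $\omega$ is K\"ahler, and that
\begin{equation}\label{E:positivity}
\pm\Theta=\omega-\beta,\qquad\beta\geq0,\qquad\tr_\omega\beta\leq k+1-\delta,
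\end{equation}
for some $\delta>0$. Then there is a number $\tau<1$, independent of $t$, with the following property. If $u$ is as in Lemma \ref{L:removable}(2), of degree $n+i$ with $\pm i>k$, then $u=\Dd v+w$ for some $v,w\in\sH_t$ with
\[
\|v\|\leq\|u\|,\qquad\|w\|_{W'}\leq\tau\|u\| .
\]
\end{lemma}

\begin{proof}
We use Demailly's approximation by complete metrics \cite[Chapter VIII]{Dem}. Embed $U$ as a closed subvariety of $\CC^N$, and let $\psi=|z|^2$. For $\epsilon>0$, use the complete metric $\omega_\epsilon=\omega+\epsilon\ddb\psi$ on $U$, and the metric $\hat h_te^{\mp\epsilon\psi}$ on $\cE$. The latter differs from a pluriharmonic metric by a scalar factor. So its Hitchin--Simpson curvature is the scalar form $\Theta\pm\epsilon\ddb\psi$, which equals $\pm(\omega_\epsilon-\beta)$ on $W$.

Put $\Box=\Dd\Dd^*+\Dd^*\Dd$. On $W\cap U$, the Bochner--Kodaira--Nakano identity for Higgs bundles \cite{Sim92}, \cite{DH} reads
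\[
\Box=\Box'\pm[\omega_\epsilon-\beta,\Lambda_{\omega_\epsilon}],\qquad\Box'\geq0 .
\]
In degree $n+i$ we have $[\omega_\epsilon,\Lambda_{\omega_\epsilon}]=i$. Let $\beta_j\geq0$ be the eigenvalues of $\beta$ with respect to $\omega_\epsilon$. The eigenvalues of $[\beta,\Lambda_{\omega_\epsilon}]$ are the numbers $\sum_{j\in I}\beta_j+\sum_{j\in J}\beta_j-\sum_j\beta_j$. Their absolute values are at most $\tr_{\omega_\epsilon}\beta\leq\tr_\omega\beta$. Hence
\[
\delta\|w\|^2\leq\|\Dd w\|^2+\|\Dd^*w\|^2
\]
for test forms $w$ of degree $n+i$ on $W\cap U$.

Apply this to $\chi w$, where $\chi$ is a fixed test function on $W$ equal to $1$ on $W'$. Since $|d\chi|_{\omega_\epsilon}\leq|d\chi|_\omega$, there is $c>0$, independent of $t$ and $\epsilon$, such that
\begin{equation}\label{E:local}
c\|w\|^2_{W'}\leq\|\Dd w\|^2+\|\Dd^*w\|^2+\|w\|^2_{P\setminus W'}
\end{equation}
for all test forms $w$ of degree $n+i$ on $U$. By completeness, test forms are dense in $\operatorname{Dom}\Dd\cap\operatorname{Dom}\Dd^*$ for the graph norm. (The usual proof applies although $\theta$ is unbounded, because $\theta$ commutes with cut-off functions.) So \eqref{E:local} holds on this domain.

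Now let $u'$ be a test form of degree $n+i$ on $W'\cap U$. Put
\[
w'=(1+\Box)^{-1}u',\qquad v'=\Dd^*w',\qquad r'=\Dd^*\Dd w'=\Dd^*(1+\Box)^{-1}\Dd u'.
\]
Then $u'=\Dd v'+w'+r'$, and
\[
\|w'\|^2+\|\Dd w'\|^2+\|\Dd^*w'\|^2=\langle u',w'\rangle\leq\|u'\|\,\|w'\|_{W'} .
\]
This gives $\|v'\|,\|w'\|\leq\|u'\|$. The same computation for $\Dd u'$ gives $\|r'\|\leq\|\Dd u'\|$. By \eqref{E:local}, the left side is at least $(1+c)\|w'\|^2_{W'}$. So $\|w'\|_{W'}\leq\tau\|u'\|$, with $\tau=1/(1+c)$.

Finally, take for $u'$ the forms $u_m$ of Lemma \ref{L:removable}(2). Choose $\epsilon_m\to0$ so small that the perturbation changes the norms of $u_m$ and $\Dd u_m$ by less than $1/m$. The perturbed metrics converge to $\omega$ and $\hat h_t$ locally uniformly on $U$. Hence $r'\to0$ in $L^2_{\rm loc}(U)$. Along a subsequence, $v'$ and $w'$ converge weakly in $L^2_{\rm loc}(U)$ to forms $v$ and $w$. Then $u=\Dd v+w$, and the bounds pass to the limit by lower semicontinuity.
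\end{proof}

\section{Proofs of the main theorems}

We first pass from positivity on $Z$ to positivity near $Z$.

\begin{lemma}\label{L:metric}
Let $Z$ be a compact algebraic subset of a smooth quasi-projective variety, and let $A$ be an $\R$-line bundle on that variety.
\begin{enumerate}
\item If $A$ is ample on $Z$, then it has nullity $0$ on $Z$.
\item If $\pm A$ has nullity at most $k$ on $Z$, then \eqref{E:positivity} holds on a neighborhood $W$ of $Z$, for some metric on $A$ and some Hermitian metric $\omega$ which is K\"ahler on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Ampleness is an open condition, so $A$ is a positive combination of line bundles which are very ample on $Z$. We may assume that it is one of them. Take sections $s_j$ on $Z$ which embed $Z$. Extend them locally, and patch the local potentials $\log\sum|s_j|^2$ by a partition of unity. Two such potentials differ by an element of the ideal of smooth functions generated by $\mathcal I_Z$ and its conjugate. The Levi form of any element of this ideal vanishes on $T_zZ$. So on $T_zZ$ the curvature is the pullback of the Fubini--Study form, which is positive.

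(2) We may assume that the sign is $+$. Let $\Theta_0$ be the given curvature form, and $\omega_0$ a K\"ahler form. The union of the $T_zZ$ is closed in the tangent bundle, so their subspaces of dimension $k+1$ form a compact set. By the min-max principle, there is $a>0$ such that, on each $T_zZ$, all but at most $k$ eigenvalues of $\Theta_0$ with respect to $\omega_0$ are at least $a$. Put $\beta=b\,\omega_0$ with $0<b<a/n$, where $n$ is the ambient dimension. On $T_zZ$, the form $\Theta_0+\beta$ is positive, and the trace of $\beta$ with respect to it is at most $k+nb/a<k+1$.

Let $\psi$ be obtained by patching, with a partition of unity, the functions $\sum|g_j|^2$, where the $g_j$ are local generators of $\mathcal I_Z$. At $z\in Z$, the form $\ddb\psi$ is semipositive with kernel $T_zZ$. Put $\Theta=\Theta_0+m\ddb\psi$ and $\omega=\Theta+\beta$. As $m\to\infty$, the form $\omega_z$ becomes positive, and $\tr_\omega\beta$ at $z$ decreases to the trace computed on $T_zZ$. The subsets of $Z$ where $\omega>0$ and $\tr_\omega\beta<k+1$ are thus open, increase with $m$, and cover $Z$. So a single $m$ works on $Z$, and hence on a neighborhood of $Z$. Shrink this neighborhood, and extend $\omega$ to a Hermitian metric.
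\end{proof}

\begin{proof}[Proof of Theorem \ref{T:twisted}]
\emph{Reduction to a pure module in general position.}
Choose a smooth projective compactification of $X$ whose boundary $H$ is a divisor. Extend the line bundles $\cL_j$ occurring in $A$, and replace $\cM$ by $\cM[*H]$. The set $Z$ remains a compact part of the zero locus. Write each $\cL_j$ as a difference of very ample bundles. This gives a closed embedding into a product $P$ of projective spaces to which $A$ extends. Direct image by a closed embedding preserves the Dolbeault complex, so we may assume that $X=P$.

By Proposition \ref{P:general position}, we may assume that $p:\Sigma(\cM)\to P$ is quasi-finite along $Z(\cM)$. If $\cN$ is a subquotient of $\cM$, then $\Sigma(\cN)\subset\Sigma(\cM)$, and all our assumptions hold for $\cN$ and $Z\cap Z(\cN)$. By (M1) and the long exact sequences, we may assume that $\cM$ is pure with strict support $Y\subset P$.

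Put $n=\dim P$. If $Y\neq P$, then every component of $\Sigma(\cM)$ has dimension $n>\dim Y$. So $p$ is nowhere quasi-finite on $\Sigma(\cM)$, and $Z(\cM)$ is empty. We may therefore assume that $Y=P$.

\medskip\noindent
\emph{Choice of the data.}
We are now in the setting of \S4, with $Z\subset\Sigma^\circ$. Choose $W$, $\omega$ and the metric on $A$ by Lemma \ref{L:metric}. Then choose an open set $W'$ with $Z\subset W'\Subset W$, and $\Sigma'$, $\Sigma''$, $R_t$ as in Lemma \ref{L:cutoff}. The constant $\tau<1$ of Lemma \ref{L:contraction} does not depend on $t$. So we can fix $t$ so large that
\[
\|R_tw\|\leq\tau^{-1/2}\|w\|_{W'}\quad\text{for all }w\in\sH_t .
\]

Let $K^\bullet$ be the analytic Koszul complex $(p^*\Omega_P^\bullet\otimes\cE,t\theta)$ on $\Sigma'$. Multiplication by $t^{-j}$ in degree $j$ identifies it with the Koszul complex of $\theta$. Its cohomology sheaves are coherent, and supported on the projective set $Z$. By GAGA,
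\begin{equation}\label{E:identification}
\HH^i_Z(\DR_P\Dol\cM)\simeq\HH_c^{n+i}(\Sigma',K^\bullet)\xrightarrow{\ \sim\ }\HH^{n+i}(\Sigma'',K^\bullet),
\end{equation}
where the last map is restriction.

\medskip\noindent
\emph{The iteration.}
Let $\pm i>k$. Represent a class in \eqref{E:identification} by a smooth closed section $u_0$ of degree $n+i$ with compact support in $\Sigma'$. Suppose that we have defined a closed $L^2$ section $u_m$ of this degree with compact support in $\Sigma'$. By Lemma \ref{L:contraction},
\[
u_m=\Dd v_m+w_m,\qquad\|v_m\|\leq\|u_m\|,\qquad\|w_m\|_{W'}\leq\tau\|u_m\| .
\]
By Lemma \ref{L:removable}(1), this equation holds as currents on $\Sigma^\circ$. In particular $w_m$ is closed there. Put $u_{m+1}=R_tw_m$. This is again a closed $L^2$ section with compact support in $\Sigma'$, and
\[
\|u_{m+1}\|\leq\tau^{1/2}\|u_m\|,\qquad u_m-u_{m+1}=\Dd v_m\ \text{ on }\Sigma''.
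\]
Hence $u_m\to0$ and $v=\sum v_m$ converges in $\sH_t$. Summing over $m$, we get $u_0=\Dd v$ as currents on $\Sigma''$. By \eqref{E:identification}, the class of $u_0$ is zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:KV}]
The sheaf $\cF_\Delta\otimes\cO_X(L)$ is the specialization of an $(L-\Delta)$-twisted module. So parts (1) and (2) of Theorem \ref{T:KV} follow from Theorem \ref{T:twisted}. Taking $D=0$ and using Lemma \ref{L:metric}(1), we get Theorem \ref{T:main}.

For (3), we use Wei's logarithmic comparison \cite[\S3]{Wei}. It states that if $\cN$ is a strict coherent $\sR_X$-module and $\cN(*D)$ is $V^{(0)}$-compatible, then, naturally near $\lambda=0$,
\[
\bV^{(0)B}_{<\mathbf 0}\bV^{(0)C}_{\mathbf 0}\cN(*D)\otimes^L_{\sR_{(X,D)}}\sR_X\simeq\cN[!B][*C].
\]
Let $\cN$ be the module defining $\cM_\Delta[!B][*C]$ on a chart $X_\alpha$. Then $\cN(*D)$ is the tensor product of $\cM(*D)$ with the rank-one module generated by $\prod f_{j,\alpha}^{-d_j}$. This translates the Kashiwara--Malgrange filtrations, $V^{D_j}_a\cN(*D)=V^{D_j}_{a-d_j}\cM(*D)$, and it preserves compatibility, exactly as in \cite[Lemma 4.1]{Wei}. Hence the lattice on the left is $\bV^{(0)B}_{<-\bb}\bV^{(0)C}_{-\bc}\cM(*D)$, with its $\lambda$-connection modified by $-\lambda\sum d_j\,d\log f_{j,\alpha}$. This modification disappears at $\lambda=0$, and by naturality the local isomorphisms glue to
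\[
\Dol\bV^{(0)B}_{<-\bb}\bV^{(0)C}_{-\bc}\cM(*D)\otimes^L_{\sA_{(X,D)}}\sA_X\simeq\cF_\Delta .
\]
Applying $\otimes^L_{\sA_X}\cO_X$ gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:relative}]
Let $\Sigma_S\subset T^*S$ be the set of covectors $\eta'$ with $Z_{\eta'}\neq\emptyset$. By (M3), the symplectic form vanishes on every smooth subvariety of $\Sigma$. The symplectic forms of $T^*X$ and $T^*S$ have the same pullback to $X\times_ST^*S$. Hence $\Sigma_S$ is isotropic, and $\dim\Sigma_S\leq\dim S$.

Shrink $S$ so that it has \'etale coordinates $y$ which vanish simultaneously only at $s$. Put $g=\langle\eta,y\rangle+Q(y)$, with $Q$ a quadratic form. For a covector $\eta'$ at a point $s'\neq s$, the equation $dg(s')=\eta'$ imposes $\dim S$ independent affine conditions on $Q$. So for general $Q$, the graph $\Gamma$ of $dg$ meets $\Sigma_S$ in a finite set. Note that $\eta\in\Gamma$.

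Let $\cF'$ be the translate of $\cF$ by $-d(g\circ f)$. It is obtained by tensoring with a wild harmonic line bundle, so it is the specialization of an $(L-\Delta)$-twisted module. Its zero locus lies over finitely many points of $S$, and the part over $s$ is $Z_\eta$. Thus $Z_\eta$ is a compact part of this zero locus. The projection formula gives
\[
\cH^i\bigl(f_\dagger\cF\otimes^L_{\cO_{T^*S}}\cO_\Gamma\bigr)_\eta\simeq\HH^i_{Z_\eta}(\DR_X\cF'),
\]
and the right side vanishes in the stated range by Theorem \ref{T:twisted}.

It remains to remove $\cO_\Gamma$. Let $G^\bullet$ be a complex with finitely generated cohomology over a Noetherian local ring, and let $a$ belong to the maximal ideal. Then $H^i(G^\bullet)/aH^i(G^\bullet)$ injects into the $i$-th cohomology of the cone of $a$. If the latter vanishes, then so does $H^i(G^\bullet)$, by Nakayama's lemma. Applying this successively to a regular sequence defining $\Gamma$ at $\eta$, we get $(\cH^if_\dagger\cF)_\eta=0$ in the same range.
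\end{proof}

\end{document}
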